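\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\x}{\times}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Orth}{{\sf Orth}}
\newcommand{\q}{{\sf q}}
\newcommand{\zq}{0_{\sf q}}
\newcommand{\pq}{+_{\sf q}}
\newcommand{\eps}{\varepsilon}

\title{When Vertical Connections \\ Determine Horizontal Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vertical, horizontal and full connections on a differential bundle are known to agree when the tangent category has negatives and the bundle is assumed to be a submersion. We remove the submersion hypothesis in every tangent category with a certain filling property. This property holds for microlinear spaces, schemes and elastic diffeological spaces, and negatives are needed only in the bundle itself. For a single bundle we give a filling condition which is necessary as well as sufficient. We then show that negatives alone are not enough, by constructing a flat, torsion-free vertical connection which has neither a horizontal lift nor parallel transport. The same example shows that a tangent structure with negatives need not extend to an action of Weil algebras over the integers.
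\end{abstract}

\tableofcontents

\section{Introduction}

A linear connection on a vector bundle $q: E \to M$ can be given by a map $K: T(E) \to E$, which extracts the vertical part of a tangent vector. It can equally be given by a map $H: T(M) \x_M E \to T(E)$, which lifts tangent vectors horizontally. Cockett and Cruttwell \cite{connections} formulated both notions for differential bundles in a tangent category, and called a compatible pair $(K,H)$ a connection. The two halves serve different purposes: curvature and torsion are defined from $K$, while parallel transport is constructed from $H$. It therefore matters whether each half determines the other.

The comparison theorem of \cite[Propositions 5.12 and 5.13]{connections} concerns tangent categories with negatives. It says that every $H$ belongs to a connection, and that every $K$ does \emph{provided that the bundle already has some horizontal connection}. Lucyshyn-Wright \cite{rory} showed that $K$ belongs to a connection exactly when it is \emph{effective}, meaning that it exhibits $T(E)$ as a threefold fibre product. Recently Cruttwell and Lanfranchi \cite{ehresmann} extended the theory to nonlinear connections, and proved that with negatives the two halves determine each other on any submersion. Here a submersion is a map whose horizontal descent $U = \<T(q),p\>$ is a regular epimorphism (see also \cite{lemayVooys}).

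Each of these passages from $K$ to $H$ assumes in advance that tangent vectors of $M$ can be lifted to $E$. For manifolds this is harmless. For singular schemes, or for microlinear spaces in Synthetic Differential Geometry, it is a real restriction, as even a tangent bundle can fail to be a submersion. One would like to know whether a vertical connection supplies the lifts by itself. This paper answers that question.

We show that it does so as soon as one particular boundary of an infinitesimal four-dimensional cube can be filled (Definition \ref{defFiller}). This \emph{filling property} makes no reference to bundles or connections. It holds for all microlinear spaces, schemes and elastic diffeological spaces, however singular. In its presence vertical, horizontal and full connections are in bijection on every differential bundle with negatives (Theorem \ref{thmMain}), whether or not the surrounding category has negatives. Consequently a vertical connection alone yields parallel transport (Corollary \ref{corTransport}). For schemes the bijection reflects a familiar fact, that the jet sequence of a module is exact and so splits on one side when it splits on the other (compare \cite{atiyah,algGeom}). Our argument has no modules to appeal to, and we have not found the result for microlinear spaces in the literature.

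The statement one would most like is that negatives alone suffice. This is false (Theorem \ref{thmCounter}), and our hypotheses are sharp in the following senses. On a bundle with negatives, a vertical connection is effective \emph{if and only if} the relevant cube can be filled (Theorem \ref{thmCriterion}). On a bundle which has a connection but need not have negatives, the three notions agree \emph{if and only if} every bilinear map $T(M) \x_M E \to E$ has a negative (Proposition \ref{propBilinear}).

The counterexample also bears on the foundations of the subject. Leung \cite{leung} classified tangent structures by Weil algebras over $\N$, and it has been stated that Weil algebras over $\Z$ classify tangent structures with negatives in the same way \cite[Remark 4.5]{lanfranchi}. Combined with Theorem \ref{thmMain}, that statement would show that negatives do suffice. If all augmented ring homomorphisms are allowed as morphisms, it is therefore incorrect (Corollary \ref{corWeil}). Leung's theorem over $\N$ is unaffected, and we use it throughout.

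Section \ref{secBundles} recalls differential bundles and describes how $E$ acts on $T(E)$. Section \ref{secHorizontal} passes from horizontal to vertical connections. Section \ref{secFillers} introduces fillers and gives examples, and section \ref{secVertical} uses them to pass in the other direction. Section \ref{secCounter} contains the counterexamples.

\medskip
We keep to the notation of \cite{connections}, with the following conventions.
\begin{itemize}
\item Composition is diagrammatic, and subscripts on natural transformations are usually suppressed.
\item An \emph{element} of an object is a map into it from an arbitrary object $X$. When elements of $E$, $T(M)$ or $T(E)$ are under discussion, $x$ denotes their common image in $M$.
\item On $E$ we write $+$ for $\pq$. On $T(E)$ we write $+$ for the addition over $E$, and $+_1$ for the addition $T(\pq)$ over $T(M)$.
\end{itemize}

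\section{Differential bundles}\label{secBundles}

For tangent categories we refer to \cite{sman3}, and for differential bundles to \cite{diffBundles}. We first collect the facts we need, and then compare tangent vectors of $E$ which have the same horizontal descent.

\subsection{Definitions and notation}

Let $\q = (q: E \to M, \pq, \zq, \lambda)$ be a differential bundle. As in \cite{connections}, fibre products over $M$ of finitely many copies of $E$ and $T(M)$ are required to exist. They are preserved by each $T^n$, as is the pullback expressing the universality of the lift. We have
\[ \lambda p = q\zq, \qquad \lambda T(q) = q0, \qquad \zq\lambda = \zq 0, \qquad \lambda \ell = \lambda T(\lambda), \]
and $\lambda$ carries $\pq$ to both $+$ and $+_1$. These two additions satisfy the interchange law, by naturality of $+$.

Put $\mu = \pi_0\lambda +_1 \pi_1 0: E \x_M E \to T(E)$. Universality of the lift says that each element $\xi$ of $T(E)$ with $\xi T(q) = x0$ equals $\<e,\xi p\>\mu$ for a unique $e$. We have
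\begin{equation}\label{eqMu}
\<e,x\zq\>\mu = e\lambda, \qquad \<x\zq,e\>\mu = e0, \qquad \mu\ell = (\lambda \x 0)T(\mu),
\end{equation}
the last because both sides equal $\<\pi_0\lambda\ell,\pi_1 0\ell\>T^2(\pq)$. In particular $\mu$ and $\lambda$ are monic. So is $T(\lambda)c$, since it is the lift of the differential bundle $T(\q)$. For the tangent bundle of an object $N$, whose lift is $\ell$, we write $\mu_N: T_2(N) \to T^2(N)$. This map is natural in $N$.

We say that $\q$ \textbf{has negatives} if every element $e$ of $E$ has an additive inverse $-e$. This holds whenever the tangent category has negatives. Indeed, by universality the $+$-inverse of $e\lambda$ has the form $e'\lambda$, and $e + e' = x\zq$ because $\lambda$ is additive and monic.

\begin{definition}[\cite{connections}]
Let $U = \<T(q),p\>: T(E) \to T(M) \x_M E$.
\begin{enumerate}[(i)]
\item A \textbf{vertical connection} is a map $K: T(E) \to E$ such that
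\[ \lambda K = 1, \qquad Kq = pq, \qquad K\lambda = \ell T(K) = T(\lambda)cT(K). \]
\item A \textbf{horizontal connection} is a map $H: T(M) \x_M E \to T(E)$ such that
\[ HU = 1, \qquad H\ell = (\ell \x 0)T(H), \qquad HT(\lambda)c = (0 \x \lambda)T(H). \]
\item Such a pair $(K,H)$ is a \textbf{connection} if $HK = \pi_1 q\zq$ and $\<K,p\>\mu + UH = 1$.
\end{enumerate}
These are called \textbf{affine} when $\q$ is a tangent bundle.
\end{definition}

Linear bundle morphisms are additive \cite[Proposition 2.16]{diffBundles}. Hence $K$ carries both $+$ and $+_1$ to $\pq$, and
\begin{equation}\label{eqZeros}
0K = q\zq, \qquad T(\zq)K = p\zq, \qquad \mu K = \pi_0, \qquad \<x0,e\>H = e0.
\end{equation}

A vertical connection is \textbf{effective} if $\<U,K\>: T(E) \to T(M) \x_M E \x_M E$ is invertible. We shall use the following result of Lucyshyn-Wright.

\begin{theorem}[{\cite[Theorem 8.1]{rory}}]\label{thmRory}
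In any tangent category, a vertical connection $K$ is effective if and only if there is a horizontal connection $H$ for which $(K,H)$ is a connection. In that case $H$ is unique.
\end{theorem}

\subsection{Vertical translation}

Define $\nu = \pi_0 T(\zq) + \pi_1\lambda: T(M) \x_M E \to T(E)$. The next lemma says that $\nu$ parametrizes the tangent vectors based on the zero section. MacAdam \cite[Section 3.2]{macadam} calls bundles with this property \emph{strong}, and establishes it in tangent categories with negatives. We need it without them.

\begin{lemma}\label{lemmaNu}
For any differential bundle $\q$:
\begin{enumerate}[(i)]
\item $\nu T(\lambda)c = \<\pi_1\lambda,\pi_0T(\zq)\>\mu_E = (0 \x \lambda)T(\nu)$;
\item each element $\xi$ of $T(E)$ with $\xi p = x\zq$ equals $\<\xi T(q),e\>\nu$ for a unique $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The map $T(\lambda)c$ carries $+$ to $T(+)$. Moreover $T(\zq)T(\lambda)c = T(\zq)T(0)c = T(\zq)0$ and $\lambda T(\lambda)c = \lambda\ell c = \lambda\ell$. Therefore
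\[ \nu T(\lambda)c = \<\pi_0T(\zq)0,\pi_1\lambda\ell\>T(+), \]
which is the middle term by commutativity of $+$. The right-hand term is $\<\pi_0 0T^2(\zq),\pi_1\lambda T(\lambda)\>T(+)$, which is the same map.

(ii) Put $w = \xi T(q)$ and $g = \xi T(\lambda)c$. Then
\[ gT(p) = \xi p\lambda = x\zq 0, \qquad gp = \xi T(\lambda p) = wT(\zq). \]
By universality of the lift for the tangent bundle of $E$, we have $g = \<a,wT(\zq)\>\mu_E$ for some $a$ with $ap = x\zq$. Composing with $T^2(q)$ gives
\[ \<aT(q),w\>\mu_M = gT^2(q) = \xi T(\lambda T(q))c = wT(0)c = w0 = \<x0,w\>\mu_M. \]
Thus $aT(q) = x0$, and so $a = \<e,x\zq\>\mu = e\lambda$ for some $e$. Now (i) gives $\xi T(\lambda)c = \<w,e\>\nu T(\lambda)c$, and $T(\lambda)c$ is monic. Uniqueness follows from (i), as $\mu_E$ and $\lambda$ are monic.
\end{proof}

For elements $\xi$ of $T(E)$ and $e$ of $E$ over the same $x$, define the \textbf{vertical translate}
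\begin{equation}\label{eqTranslate}
\xi \oplus e := \xi + \<e,\xi p\>\mu = \xi +_1 \<\xi T(q),e\>\nu.
\end{equation}
The two expressions agree by the interchange law, applied to $(\xi +_1 \xi T(q)T(\zq)) + (\xi p0 +_1 e\lambda)$. By interchange again, $\mu$ is additive in its first argument. The first expression therefore gives
\[ (\xi \oplus e)U = \xi U, \qquad \xi \oplus x\zq = \xi, \qquad (\xi \oplus e) \oplus e' = \xi \oplus (e + e'). \]
For a vertical connection $K$, equation \eqref{eqZeros} gives
\begin{equation}\label{eqKTranslate}
(\xi \oplus e)K = \xi K + e.
\end{equation}
The second axiom for a connection now reads $UH \oplus K = 1$.

The following is a form of the strong difference of Kock and Lavendhomme \cite{strongDifference}.

\begin{proposition}\label{propTorsor}
Suppose that $\q$ has negatives. If $\xi U = \xi'U$, then $\xi' = \xi \oplus e$ for a unique $e$.
\end{proposition}
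\begin{proof}
Applying $T$ to the negation of $\q$ provides inverses for $+_1$, so we may form $\delta = \xi' -_1 \xi$. Then $\delta T(q) = \xi T(q)$, and $\delta p = \xi'p - \xi p = x\zq$ by naturality of $p$. By \eqref{eqTranslate}, the equation $\xi' = \xi \oplus e$ is equivalent to $\delta = \<\delta T(q),e\>\nu$. This has a unique solution by Lemma \ref{lemmaNu}.
\end{proof}

\section{Horizontal connections}\label{secHorizontal}

We can now prove \cite[Proposition 5.12]{connections} using only the negatives of the bundle. Given a horizontal connection $H$, define
\[ \Phi_H := \<\pi_0,\pi_1\>H \oplus \pi_2: T(M) \x_M E \x_M E \to T(E). \]

\begin{lemma}\label{lemmaPhi}
For any horizontal connection $H$,
\[ \Phi_H\ell = (\ell \x 0 \x \lambda)T(\Phi_H) \quad\mbox{and}\quad \Phi_HT(\lambda)c = (0 \x \lambda \x \lambda)T(\Phi_H). \]
\end{lemma}
\begin{proof}
For the first equation, write $\Phi_H = \<\pi_0,\pi_1\>H + \<\pi_2,\pi_1\>\mu$. The map $\ell$ carries $+$ to $T(+)$, and the two summands satisfy the equation by the definition of $H$ and by \eqref{eqMu}. For the second, write $\Phi_H = \<\pi_0,\pi_1\>H +_1 \<\pi_0,\pi_2\>\nu$. The map $T(\lambda)c$ carries $+_1$ to $T(+_1)$, and the two summands satisfy the equation by the definition of $H$ and by Lemma \ref{lemmaNu}(i).
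\end{proof}

\begin{proposition}\label{propHorizontal}
In any tangent category, each horizontal connection on a differential bundle with negatives belongs to a unique connection.
\end{proposition}
\begin{proof}
By Proposition \ref{propTorsor} there is a unique $K$ with $UH \oplus K = 1$, and $\Phi = \Phi_H$ is invertible with inverse $\<U,K\>$. Thus $\Phi K = \pi_2$ and $Kq = pq$. Since $H = \<1,\pi_1q\zq\>\Phi$, we have $HK = \pi_1q\zq$. By \eqref{eqZeros} and \eqref{eqMu} we have $\<q0,q\zq,1\>\Phi = \lambda$, so $\lambda K = 1$. Finally, Lemma \ref{lemmaPhi} gives
\begin{align*}
\Phi\ell T(K) &= (\ell \x 0 \x \lambda)T(\pi_2) = \pi_2\lambda = \Phi K\lambda, \\
\Phi T(\lambda)cT(K) &= (0 \x \lambda \x \lambda)T(\pi_2) = \pi_2\lambda = \Phi K\lambda,
\end{align*}
and we may cancel $\Phi$.
\end{proof}

\section{Fillers}\label{secFillers}

In this section we introduce the condition which replaces the existence of horizontal lifts. It is most easily written using Weil algebras.

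\subsection{Notation for infinitesimal cubes}

Let $W^k = \N[a_1,\dots,a_k]/(a_ia_j : 1 \le i,j \le k)$, and write $W = W^1$. Let $\sf Weil$ be the category of finite tensor products of the $W^k$ and augmented rig homomorphisms. By Leung's theorem \cite{leung}, every tangent structure gives a strong monoidal functor $A \mapsto T^A$ from $\sf Weil$ to endofunctors, with $T^{W^k} = T_k$. The transformations $p$, $0$, $+$, $\ell$ and $c$ are induced by the augmentation, the unit, $a_1,a_2 \mapsto a$, $a \mapsto \eps_1\eps_2$ and the symmetry, respectively.

Thus $T^n$ corresponds to $W^{\otimes n} = \N[\eps_1,\dots,\eps_n]/(\eps_i^2)$, where we let $\eps_1$ belong to the outermost copy of $T$. The $i$th \textbf{face} $d_i = T^{i-1}(p): T^n(N) \to T^{n-1}(N)$ sets $\eps_i$ to zero. After taking a face we keep the names of the remaining variables.

Let $\<t_1,\dots,t_k\>$ be an element of $T_k(N)$. Let $f_1,\dots,f_k \in W^{\otimes n}$ have zero constant term and satisfy $f_if_j = 0$ for all $i,j$. We write
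\[ [f_1t_1 + \dots + f_kt_k] \]
for the element of $T^n(N)$ obtained by applying the transformation induced by $a_i \mapsto f_i$. Transformations induced by $\sf Weil$ act on these expressions by substitution.

Suppose that every $f_i$ is divisible by $\eps_j$. Then the expression above is the sum of the $[f_it_i]$ \emph{in direction $\eps_j$}, that is, for the addition $T^{j-1}(+)$. To see this, factor the homomorphism through the algebra in which the $j$th copy of $W$ is replaced by $W^k$, sending $a_i$ to $(f_i/\eps_j)a_i$.

\subsection{Definition and examples}

\begin{definition}\label{defFiller}
A \textbf{filler} for an element $\<u,v,v'\>$ of $T_3(N)$ is an element $\Theta$ of $T^4(N)$ with faces
\begin{align*}
\Theta d_1 &= [\eps_3\eps_4\,v + \eps_2\eps_4\,v'], & \Theta d_2 &= [\eps_1\eps_3\,u + \eps_3\eps_4\,v], \\
\Theta d_3 &= [\eps_1\eps_2\,u + \eps_2\eps_4\,v'], & \Theta d_4 &= [(\eps_1\eps_2 + \eps_1\eps_3)\,u].
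\end{align*}
The object $N$ has the \textbf{filling property} if every such triple with $v + v' = 0$ has a filler. A tangent category has the filling property if all its objects do.
\end{definition}

The four faces exist in every tangent category. Informally, a filler is an expression
\[ (\eps_1\eps_2 + \eps_1\eps_3)\,u + \eps_3\eps_4\,v + \eps_2\eps_4\,v'. \]
Its top degree involves one cross term between $u$ and $v$, and one between $u$ and $v'$. On a singular space each of these may be obstructed. The filling property asks that the two obstructions cancel when $v' = -v$. Our first lemma treats the case where neither is obstructed.

\begin{lemma}\label{lemmaEasyFiller}
If there is an element $g$ of $T(T_2(N))$ with $gT(\pi_0p) = u$ and $gp = \<v,v'\>$, then $\<u,v,v'\>$ has a filler.
\end{lemma}
\begin{proof}
The functor $TT_2$ corresponds to $W \otimes W^2$, whose generators we call $a$ and $b,b'$. Let $\Theta$ be the image of $g$ under the transformation induced by
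\[ a \mapsto \eps_1\eps_2 + \eps_1\eps_3, \qquad b \mapsto \eps_3\eps_4, \qquad b' \mapsto \eps_2\eps_4. \]
This respects the relations $a^2 = b^2 = b'^2 = bb' = 0$, and it sends both $ab$ and $ab'$ to $\eps_1\eps_2\eps_3\eps_4$. So after any $\eps_i$ is set to zero, it factors through the quotient $W \otimes W^2 \to W^3$. That quotient takes $g$ to $\<u,v,v'\>$, and the four faces are as required.
\end{proof}

Let ${\sf Weil}_\Z$ be the category of the rings $A \otimes \Z$, for $A$ in $\sf Weil$, and all augmented ring homomorphisms.

\begin{proposition}\label{propFilling}~
\begin{enumerate}[(i)]
\item If $\<T(p),p\>: T^2(N) \to T_2(N)$ has a section, then $N$ has the filling property.
\item If the functor $A \mapsto T^A$ extends to ${\sf Weil}_\Z$, then the tangent category has the filling property.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Given a section $h$, apply Lemma \ref{lemmaEasyFiller} to $g = \<\<u,v\>h,\<u,v'\>h\>$.

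(ii) The homomorphism $b \mapsto b - b'$ followed by $b,b' \mapsto b$ sends $b$ to zero. Hence $b \mapsto -b$ induces negation, and $a \mapsto a$, $b \mapsto b - b'$ induces the map $T_2 \to T_3$ taking $\<u,v\>$ to $\<u,v,-v\>$. Now consider
\begin{equation}\label{eqTheta}
a \mapsto \eps_1(\eps_2 + \eps_3), \qquad b \mapsto \eps_4(\eps_3 - \eps_2).
\end{equation}
Both images square to zero, and their product is $\eps_1\eps_4(\eps_3^2 - \eps_2^2) = 0$. So \eqref{eqTheta} induces a transformation $T_2 \to T^4$. Setting each $\eps_i$ to zero in turn shows that it takes $\<u,v\>$ to a filler for $\<u,v,-v\>$.
\end{proof}

\begin{example}\label{exFilling}
The following tangent categories have the filling property.
\begin{enumerate}[(1)]
\item \emph{Smooth manifolds, and every Cartesian differential category}, with or without negatives. Each object has an affine connection (see \cite[Example 5.7]{connections} for the second case), so (i) applies.
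\item \emph{The microlinear spaces of any model of Synthetic Differential Geometry.} Here $T^A(N) = N^{{\rm Spec}(A)}$ is functorial in all augmented ring homomorphisms, so (ii) applies. Explicitly, the filler is obtained by restricting a map $D(2) \to N$ along
\[ D^4 \to D(2), \qquad (\delta_1,\delta_2,\delta_3,\delta_4) \mapsto (\delta_1(\delta_2 + \delta_3),\ \delta_4(\delta_3 - \delta_2)). \]
\item \emph{Schemes, or affine schemes, over any base.} Maps $X \to T^A(N)$ correspond to maps $X \x {\rm Spec}(A \otimes \Z) \to N$ over the base, so (ii) applies. It also applies to commutative rings, where $T^A(N) = N \otimes A$.
\item \emph{Elastic diffeological spaces} \cite{blohmann}. By the elasticity axiom (E1), $T_2(N)$ is the colimit of the $T_2(O)$ over the plots $O \to N$. On Euclidean domains, \eqref{eqTheta} gives maps $T_2(O) \to T^4(O)$ natural in $O$. These induce a map $T_2(N) \to T^4(N)$, and the four face equations can be checked on plots.
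\end{enumerate}
\end{example}

\section{Vertical connections}\label{secVertical}

\subsection{Lifts from fillers}

The main step is to apply $K$ twice to a filler. This collapses the cube to a vertical lift, from which we recover a single tangent vector. Negatives play no part in this step.

\begin{proposition}\label{propKey}
Let $K$ be a vertical connection on $\q$, and suppose that an element $\<u,v,v'\>$ of $T_3(E)$ has a filler $\Theta$. Then there is an element $h$ of $T(E)$ with
\[ hT(q) = uT(q) \quad\mbox{and}\quad hp = vK. \]
\end{proposition}
\begin{proof}
Put $\kappa = T(K)K: T^2(E) \to E$. From the axioms for $K$ and \eqref{eqZeros} we obtain
\begin{align}
\kappa q &= T(K)pq = pKq = ppq, \label{eqK1} \\
\ell\kappa &= K\lambda K = K, \label{eqK2} \\
0_{T(E)}\kappa &= K0K = Kq\zq = pq\zq, \label{eqK3} \\
T(0_E)\kappa &= T(q)T(\zq)K = T(q)p\zq = pq\zq. \label{eqK4}
\end{align}
The map $T(K)$ carries $+_{T(E)}$ to $+$ by naturality, and carries $T(+_E)$ to $+_1$ because $K$ is additive. Hence $\kappa$ carries both $+_{T(E)}$ and $T(+_E)$ to $\pq$. It follows that $T(\kappa): T^3(E) \to T(E)$ carries sums in either of the two inner directions to $+_1$.

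Let $e = vK$, and consider the element $\zeta = \Theta T^2(\kappa)$ of $T^2(E)$. We compute its two faces and its image in $T^2(M)$.

First, $\zeta p = \Theta d_1T(\kappa)$. In the variables $\eps_2,\eps_3,\eps_4$, the face $\Theta d_1$ is the sum in direction $\eps_4$ of
\[ [\eps_3\eps_4v] = v\ell 0_{T^2(E)} \quad\mbox{and}\quad [\eps_2\eps_4v'] = v'\ell T(0_{T(E)}). \]
Therefore
\begin{align*}
\zeta p &= v\ell\kappa 0 +_1 v'\ell T(0_{T(E)}\kappa) \\
&= e0 +_1 v'\ell T(p)T(q\zq) && \mbox{(by \eqref{eqK2} and \eqref{eqK3})} \\
&= e0 +_1 x\zq 0 && \mbox{(since $\ell T(p) = p0$)} \\
&= e0.
\end{align*}

Second, $\zeta T(p) = \Theta d_2T(\kappa)$. In the variables $\eps_1,\eps_3,\eps_4$, the face $\Theta d_2$ is the sum in direction $\eps_3$ of
\[ [\eps_3\eps_4v] = v\ell 0_{T^2(E)} \quad\mbox{and}\quad [\eps_1\eps_3u] = u\ell T^2(0_E). \]
So in the same way, using \eqref{eqK2} and \eqref{eqK4},
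\[ \zeta T(p) = v\ell\kappa 0 +_1 u\ell T(T(0_E)\kappa) = e0 +_1 x\zq 0 = e0. \]

Third, $\Theta T^2(pp)$ is obtained by setting $\eps_3$ and $\eps_4$ to zero, so it equals $[\eps_1\eps_2u] = u\ell$. By \eqref{eqK1},
\[ \zeta T^2(q) = \Theta T^2(pp)T^2(q) = u\ell T^2(q) = uT(q)\ell. \]

Since $\zeta T(p) = e0$, universality of the lift for the tangent bundle of $E$ gives an $h$ with $hp = e$ and $\zeta = \<h,\zeta p\>\mu_E$. As $\zeta p = e0$, equation \eqref{eqMu} turns this into $\zeta = h\ell$. Then $hT(q)\ell = \zeta T^2(q) = uT(q)\ell$, and $\ell$ is monic.
\end{proof}

\begin{example}
Take a trivial vector bundle of smooth manifolds. Write a tangent vector as $(x,e,w,z)$, where $(w,z)$ is the velocity at $(x,e)$, so that $K(x,e,w,z) = (x,z + \Gamma_x(w,e))$. Let $u = (x,0,w,0)$ and $v = (x,0,0,e)$, and use the filler \eqref{eqTheta}. Applying $K$ in direction $\eps_4$, and then in direction $\eps_3$, gives
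\[ \big(x + \eps_1(\eps_2 + \eps_3)w,\ (\eps_3 - \eps_2)e\big) \quad\mbox{and then}\quad \big(x + \eps_1\eps_2w,\ e - \eps_1\eps_2\Gamma_x(w,e)\big). \]
So $h = (x,e,w,-\Gamma_x(w,e))$ is the usual horizontal lift.
\end{example}

\subsection{Connections defined by vertical connections}

Suppose that $\q$ has negatives, with negation $n: E \to E$. Its \textbf{test triple} is
\[ \<\pi_0T(\zq),\ \pi_1\lambda,\ \pi_1n\lambda\>: T(M) \x_M E \to T_3(E). \]
The last two components sum to zero, because $\lambda$ is additive.

\begin{theorem}\label{thmCriterion}
In any tangent category, let $K$ be a vertical connection on a differential bundle $\q$ with negatives. The following are equivalent:
\begin{enumerate}[(a)]
\item $K$ belongs to a connection;
\item $U$ has a section;
\item $U$ is a strong epimorphism;
\item the test triple of $\q$ has a filler.
\end{enumerate}
\end{theorem}
\begin{proof}
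The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) are immediate.

(c) $\Rightarrow$ (a). This is a version of the splitting argument of \cite{ehresmann}. Suppose that $\xi$ and $\xi'$ have the same image under $\<U,K\>$. Then $\xi' = \xi \oplus e$ by Proposition \ref{propTorsor}, and $e = x\zq$ by \eqref{eqKTranslate}. So $\<U,K\>$ is monic. The map $r = 1 \oplus (-K): T(E) \to T(E)$ satisfies
\[ r\<U,K\> = U\<1,\pi_1q\zq\>. \]
As $U$ is a strong epimorphism, this square has a diagonal $H$, which satisfies $HU = 1$ and $HK = \pi_1q\zq$. By \eqref{eqKTranslate}, the map $\<\pi_0,\pi_1\>H \oplus \pi_2$ is then a section of the monomorphism $\<U,K\>$. Thus $K$ is effective, and Theorem \ref{thmRory} applies.

(b) $\Rightarrow$ (d). Let $h$ be a section of $U$. The maps $hT(\lambda)$ and $hT(n\lambda)$ have the same composite $hT(q\zq) = \pi_0T(\zq)$ with $T(p)$. Their composites with $p$ are $\pi_1\lambda$ and $\pi_1n\lambda$. So Lemma \ref{lemmaEasyFiller} applies to $g = \<hT(\lambda),hT(n\lambda)\>$.

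(d) $\Rightarrow$ (b). Proposition \ref{propKey} gives a map $h: T(M) \x_M E \to T(E)$ with
\[ hT(q) = \pi_0T(\zq)T(q) = \pi_0, \qquad hp = \pi_1\lambda K = \pi_1. \qedhere \]
\end{proof}

We can now state the comparison theorem with no submersion hypothesis.

\begin{theorem}[Equivalence of connections]\label{thmMain}
Let $\q$ be a differential bundle with negatives whose total space has the filling property. Then every vertical connection on $\q$, and every horizontal connection on $\q$, belongs to exactly one connection.

In particular, the three notions are in bijection on every differential bundle of microlinear spaces, of schemes, or of elastic diffeological spaces.
\end{theorem}
\begin{proof}
The test triple has a filler by hypothesis. The claim for vertical connections thus follows from Theorems \ref{thmCriterion} and \ref{thmRory}, and the claim for horizontal connections is Proposition \ref{propHorizontal}. The categories listed have negatives, and they have the filling property by Example \ref{exFilling}.
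\end{proof}

For affine connections the filling property of the base is exactly what is required.

\begin{corollary}\label{corAffine}
In a tangent category with negatives, an affine vertical connection on $N$ is effective if and only if $N$ has the filling property. Hence, if every object has an affine vertical connection, then vertical and horizontal connections correspond on all differential bundles if and only if the category has the filling property.
\end{corollary}
\begin{proof}
If the connection is effective, then Proposition \ref{propFilling}(i) applies to $N$.

Conversely, let $\Theta$ be a filler for $\<w,e,-e\>$, where $\<w,e\>$ is the identity of $T_2(N)$. The test triple of the tangent bundle is $\<wT(0),e\ell,(-e)\ell\>$. Let $\eps_5$ be the variable of the inner $T$ in $T^4(T(N))$. Then the expression $[f_1\,wT(0) + f_2\,e\ell + f_3\,(-e)\ell]$ on $T(N)$ is the expression $[f_1w + f_2\eps_5e + f_3\eps_5(-e)]$ on $N$. The element $\Theta T^3(\ell)$ is obtained from $\Theta$ by substituting $\eps_4\eps_5$ for $\eps_4$. Comparing faces shows that it is a filler for the test triple, so Theorem \ref{thmCriterion} applies.

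The last statement follows from this and Theorem \ref{thmMain}.
\end{proof}

\subsection{Parallel transport}

A \emph{dynamical system} is an object with a point and a vector field. A \emph{curve object} $(C,c_0,c_1)$ is a dynamical system which has at most one morphism to each dynamical system, and has a morphism to each linear one. It is \emph{total} if it is an initial dynamical system. The parallel transport theorem of \cite[Theorem 5.20]{connections} assumes a full connection, although its conclusion mentions only $K$. That assumption can now be dropped.

\begin{corollary}\label{corTransport}
Let $(C,c_0,c_1)$ be a curve object in a Cartesian tangent category with the filling property. Let $K$ be a vertical connection on a differential bundle $\q$ with negatives. Suppose that the pullback of $q$ along $\gamma: C \to M$ exists and is preserved by $T$, and that $e_0: 1 \to E$ satisfies $e_0q = c_0\gamma$. Then there is a unique $\hat\gamma: C \to E$ such that
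\[ c_0\hat\gamma = e_0, \qquad \hat\gamma q = \gamma, \qquad c_1T(\hat\gamma)K = \gamma\zq. \]
\end{corollary}
\begin{proof}
By Theorem \ref{thmMain}, $K$ belongs to a connection. For a connection, the conclusion is \cite[Theorem 5.20]{connections}.
\end{proof}

\section{Counterexamples}\label{secCounter}

It remains to show that neither hypothesis of Theorem \ref{thmMain} can be omitted.

\subsection{Negatives without fillers}

\begin{definition}
An object of $\Orth$ is a real vector space $V$ with a symmetric relation $\perp$ such that, for each $y \in V$, the set $\{y' : y \perp y'\}$ is a linear subspace. A morphism is an affine map $f$ such that $y \perp y'$ implies $f(y) \perp f(y')$. The relation is \textbf{total} if it holds for all pairs.

Put $T(V) = V \x V$, with
\[ (y,v) \perp (y',v') \iff y \perp y',\ \ y \perp v' \ \mbox{ and } \ v \perp y', \]
and put $T(f)(y,v) = (f(y),f(v) - f(0))$.
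\end{definition}

In this subsection we work with ordinary points of vector spaces. Note that $0 \perp y$ for all $y$, and that the relation on $T(V)$ imposes no condition between $v$ and $v'$.

\begin{proposition}
With the usual structure maps of vector spaces, $\Orth$ is a Cartesian tangent category with negatives.
\end{proposition}
\begin{proof}
If $y \perp v'$, then $f(y)$ is orthogonal to both $f(v')$ and $f(0)$, and hence to their difference. So $T(f)$ is a morphism.

Finite products carry the componentwise relation. The pullback of two linear morphisms is the usual subspace of the product, with the restricted relation. The functor $T$ preserves these limits and takes linear morphisms to linear morphisms, so each $T^n$ preserves them too. In particular, $T_k(V)$ consists of the tuples $(y,v_1,\dots,v_k)$, and two tuples are orthogonal when the base point of each is orthogonal to every entry of the other. It follows that $p$, $0$, $+$ and negation are morphisms.

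Write a point of $T^2(V)$ as $z = (z_0,z_1,z_2,z_{12})$, so that $T(p)(z) = (z_0,z_1)$ and $p(z) = (z_0,z_2)$. Unwinding the definition, $z \perp z'$ holds exactly when the base point of each is orthogonal to every entry of the other and, in addition,
\begin{equation}\label{eqCross}
z_1 \perp z_2' \quad\mbox{and}\quad z_2 \perp z_1'.
\end{equation}
Thus $c$, which exchanges $z_1$ and $z_2$, is a morphism. So is $\ell(y,v) = (y,0,0,v)$. Naturality and all the equational axioms hold because they hold for the underlying affine maps.

Finally, the pullback of $T(p)$ along $0$ is the subspace $z_1 = 0$, on which \eqref{eqCross} is automatic. Hence $\mu_V(y,v_1,v_2) = (y,0,v_2,v_1)$ is an isomorphism from $T_2(V)$ onto it. This is the universality of the vertical lift.
\end{proof}

Recall that an affine vertical connection is \emph{flat} if $cT(K)K = T(K)K$, and \emph{torsion-free} if $cK = K$.

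\begin{theorem}\label{thmCounter}
In the Cartesian tangent category with negatives $\Orth$, the following hold.
\begin{enumerate}[(i)]
\item Every object $V$ has a flat, torsion-free affine vertical connection, $K(z) = (z_0,z_{12})$.
\item The map $U: T^2(V) \to T_2(V)$ is always an epimorphism, but it has a section only if $\perp$ is total. For all other $V$ there is no affine horizontal connection, and $K$ is not effective.
\item There is a total curve object $(C,c_0,c_1)$.
\item There are an object $M$, a curve $\gamma: C \to M$ and a point $e_0$ of $T(M)$ over $c_0\gamma$ such that $\gamma$ has no lift to $T(M)$ starting at $e_0$. The pullback of $p$ along $\gamma$ exists and is preserved by $T$.
\end{enumerate}
Thus Theorem \ref{thmMain} and Corollary \ref{corTransport} both fail without the filling property, and ``strong'' cannot be omitted from Theorem \ref{thmCriterion}(c).
\end{theorem}
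\begin{proof}
(i) The description of $\perp$ on $T^2(V)$ shows that $K$ is a morphism. Its underlying map is the canonical affine vertical connection of a vector space, so all the required equations hold.

(ii) The map $U(z) = (z_0,z_1,z_2)$ is surjective, and hence epic. Let $h$ be a section, and take any $w,e \in V$. The points $(0,w,0)$ and $(0,0,e)$ are orthogonal in $T_2(V)$. So their images under $h$ are orthogonal, and \eqref{eqCross} gives $w \perp e$.

(iii) Let $C = \R[s]$ with the total relation, and put $c_0 = 0$ and $c_1(t) = (t,1 + st)$. Consider a dynamical system on $V$, with initial point $y_0$ and vector field $y \mapsto (y,Ay + b)$. An affine map $f(t) = y_0 + Lt$ commutes with the vector fields exactly when
\[ L(1 + st) = A(y_0 + Lt) + b \quad\mbox{for all } t. \]
This has the unique linear solution $L(s^k) = A^k(Ay_0 + b)$.

We must check that $f$ preserves $\perp$. Since the vector field is a morphism, $y \perp y'$ implies $(Ay + b) \perp y'$. Taking $y = 0$ shows that $b$ is orthogonal to everything, and it follows that $y \perp y'$ implies $Ay \perp y'$. Since the initial point is a morphism, $y_0 \perp y_0$. By induction and symmetry, any two of the vectors $A^jy_0$ and $A^kb$, equal or not, are orthogonal. The image of $f$ lies in their span, so $f$ is a morphism.

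(iv) Let $M = \R^2$, with $(\alpha,\beta) \perp (\alpha',\beta')$ when $\alpha\beta' = \alpha'\beta = 0$. Put $w = (1,0)$ and $e = (0,1)$, so that $w \perp w$ but $w \not\perp e$. Define $\gamma(t) = t(0)w$, where $t(0)$ is the constant coefficient of $t$. This is a linear morphism, so the pullback of $p$ along it exists and is preserved by $T$. Let $e_0 = (0,e)$, which is orthogonal to itself in $T(M)$ and so defines a morphism $1 \to T(M)$.

A lift $\hat\gamma$ starting at $e_0$ would have $\hat\gamma(0) = (0,e)$ and $\hat\gamma(1) = (w,e')$ for some $e'$. Since $0 \perp 1$ in $C$, these two points would be orthogonal. This forces $e \perp w$, a contradiction.
\end{proof}

\begin{corollary}\label{corWeil}
There is a tangent structure with negatives for which $A \mapsto T^A$ does not extend to ${\sf Weil}_\Z$.
\end{corollary}
\begin{proof}
An extension for $\Orth$ would give the filling property, by Proposition \ref{propFilling}(ii). Then Theorem \ref{thmMain} would contradict Theorem \ref{thmCounter}(ii).
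\end{proof}

The obstruction can also be seen directly. The map $T_2(V) \to T^4(V)$ given by \eqref{eqTheta} places $u$ at $\eps_1\eps_2$ and $v$ at $\eps_3\eps_4$. The relation on $T^4(V)$ compares these two positions, whereas the relation on $T_2(V)$ does not compare $u$ with $v$. The homomorphism \eqref{eqTheta} exists only because two nonzero monomials cancel, which cannot happen over $\N$.

\subsection{Fillers without negatives}

To finish, we determine how much negation the equivalence requires. Call a map $A: T(M) \x_M E \to E$ \textbf{bilinear} if
\[ Aq = \pi_1q \quad\mbox{and}\quad A\lambda = (\ell \x 0)T(A) = (0 \x \lambda)T(A). \]
These maps form a commutative monoid ${\rm Bil}(\q)$ under $\pq$.

\begin{proposition}\label{propBilinear}
In any tangent category, let $\q$ be a differential bundle with a connection $(K_0,H_0)$. Then $K \mapsto H_0K$ and $H \mapsto HK_0$ are bijections from the vertical connections and from the horizontal connections, respectively, to ${\rm Bil}(\q)$. The pair $(K,H)$ is a connection exactly when $H_0K + HK_0$ is zero. Hence the following are equivalent:
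\begin{enumerate}[(a)]
\item every vertical connection on $\q$ belongs to a connection;
\item every horizontal connection on $\q$ belongs to a connection;
\item ${\rm Bil}(\q)$ is a group.
\end{enumerate}
\end{proposition}
\begin{proof}
Composites and sums of linear bundle morphisms are linear, and $U$ is linear for both bundle structures \cite[Proposition 2.7 and Lemma 4.2]{connections}. So $H_0K$ and $HK_0$ are bilinear. For bilinear $A$ and $B$, put
\[ K_A = K_0 + UA, \qquad H_B = H_0 \oplus B = \<1,B\>\Phi_{H_0}. \]
Then $K_A$ is linear for both structures. Since $A$ preserves zeros, $\lambda UA = \<q0,q\zq\>A = q\zq$, and so $K_A$ is a vertical connection. The map $H_B$ is a section of $U$, and it is a horizontal connection by Lemma \ref{lemmaPhi}. By \eqref{eqKTranslate},
\[ H_BK_A = B + A. \]
In particular, $H_0K_A = A$ and $H_BK_0 = B$. Composing the identity $UH_0 \oplus K_0 = 1$ with $K$ on the right, or with $H$ on the left, gives $K = K_{H_0K}$ and $H = H_{HK_0}$. This establishes the two bijections.

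If $(K_A,H_B)$ is a connection, then $B + A = H_BK_A$ is zero. Conversely, if $B + A$ is zero, then the first axiom for a connection holds, and
\[ UH_B \oplus K_A = UH_0 \oplus (UB + K_0 + UA) = UH_0 \oplus K_0 = 1. \qedhere \]
\end{proof}

\begin{example}
Polynomial maps over a commutative rig $k$ form a Cartesian differential category, which has the filling property by Example \ref{exFilling}(1). The tangent bundle of the affine line has its canonical connection, and it carries the bilinear map $(x,w,e) \mapsto (x,we)$. This map has a negative only if $1$ has one in $k$. So the conclusion of Theorem \ref{thmMain} holds for this bundle if and only if $k$ is a ring.
\end{example}

\end{document}
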